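\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bbm}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tb}{T_{\rm bs}}
\newcommand{\Tp}{T_{\rm ppt}}

\begin{document}

\title{Multilinear detection of genuine multipartite entanglement\\ exponentially beyond partial transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the bilinear criteria of Huber, Mintert, Gabriel and Hiesmayr for genuine multipartite entanglement to multilinear ones, built from matrices of amplitudes that lose rank on product vectors. They surpass the PPT-mixture criterion on the standard benchmark, a pure state mixed with white noise. For the antisymmetric state of five five-level systems we obtain the exact critical visibility $121/6371$, whereas PPT mixtures stop at $194/9569$. For every even $n\ge6$ we construct an $n$-partite pure state whose critical visibility our criteria determine up to a factor $7/2$. Every criterion satisfied by PPT mixtures needs a visibility that exceeds ours by a factor of at least $2^{n/2}/(10\sqrt n)$.
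\end{abstract}

\maketitle

Genuine multipartite entanglement is the property that experiments on large entangled states set out to certify. It excludes every preparation in which, run by run, some group of particles stays unentangled with the rest. Whether it can be certified depends on how much noise the available tests tolerate \cite{review}.

Simple and strong tests were given by G\"uhne and Seevinck \cite{GS} and, in arbitrary dimension, by Huber, Mintert, Gabriel and Hiesmayr \cite{HMGH}. The latter work starts from an $m$-linear bipartite inequality, but carries only the case $m=2$ over to many parties. These tests are all implied by the PPT-mixture criterion \cite{JMG}, which asks whether a state is a mixture of states that each have a positive partial transpose (PPT) across some cut. Indecomposable positive maps detect certain mixed states that this criterion misses \cite{HS,Clivaz}, and in high dimension such states are abundant \cite{Lancien}.

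Tests are usually compared on a pure state mixed with white noise, and there, to our knowledge, PPT mixtures have never been beaten. For two parties they cannot be \cite{VT}. They also give the exact threshold for GHZ states \cite{GS}, the three-qubit W state and the four-qubit cluster state \cite{JMG}, and all five-qubit graph states \cite{GJMW}, although the authors of Ref.~\cite{GJMW} cautioned that this might be special to those states. Here we show that on this benchmark partial transposition can fail by an exponential factor. The reason is that the cuts compete for the same noise. A PPT component can do almost without the contested part of it, while a separable component cannot, and multilinear identities see the difference.

Specifically, we obtain\\
- a determinantal inequality \eqref{I} for a single cut,\\
- an $m$-linear criterion \eqref{II} for genuine multipartite entanglement, whose case $m=2$ is the main inequality of Ref.~\cite{HMGH}, and\\
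- a criterion \eqref{III} in which the cuts share their terms. It gives the exact threshold of the five-party antisymmetric state, Eq.~\eqref{five}, and the exponential advantage, Eq.~\eqref{gap}.

Consider $n$ parties of dimension $d$. A cut $S|\bar S$ divides them into two nonempty groups, and sums over $S$ count each cut once. A state is \emph{biseparable} if it is a mixture of pure states that each factorize across some cut, and \emph{genuinely multipartite entangled} otherwise. We use the same words for unnormalized positive operators. For a unit vector $\ket\psi$, with projector $\Psi$, the noisy state of visibility $p$ is
\begin{equation}
p\Psi+(1-p)\frac{\id}{d^n}\ \propto\ T\Psi+\id ,\qquad p=\frac{T}{T+d^n}.
\label{noisy}
\end{equation}
Let $\Tb$ be the largest $T$ for which it is biseparable, and $\Tp\ge\Tb$ the largest $T$ for which it is a PPT mixture.

A criterion that holds for all PPT mixtures detects nothing at $T\le\Tp$. This applies to the multipartite inequalities of Refs.~\cite{GS,HMGH}, for every choice of their product vectors. Apart from positivity and convexity, they use only
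\begin{equation}
|\bra{il}\varrho\ket{kj}|\le\sqrt{\bra{ij}\varrho\ket{ij}\bra{kl}\varrho\ket{kl}}
\label{minor}
\end{equation}
across single cuts, which states that a $2\times2$ minor of the partial transpose is nonnegative.

To go further we need identities of higher degree. We call a square array of vectors $\ket{\chi_{ab}}$, some of which may vanish, an \emph{array of rank $r$} for the cut $S$ if the matrix
\[
X_{ab}=\langle\chi_{ab}\ket{\varphi}
\]
has rank at most $r$ whenever $\ket\varphi$ factorizes across $S$. This is a set of $(r+1)$-linear identities for such vectors. Write $N_{ab}=\bra{\chi_{ab}}\varrho\ket{\chi_{ab}}$. We prove in the Appendix that every $\varrho$ that is separable across $S$ obeys
\begin{equation}
\sum_{a,b}|\bra{\chi_{aa}}\varrho\ket{\chi_{bb}}|\le\frac r2\sum_{a,b}\Big(N_{ab}+\sqrt{N_{ab}N_{ba}}\Big).
\tag{I}\label{I}
\end{equation}
The $2\times2$ array with diagonal $\ket{il},\ket{kj}$ and off-diagonal entries $c\ket{ij},c^{-1}\ket{kl}$ has rank one. After optimizing $c$ it returns ineq.~\eqref{minor}. A $3\times3$ array with one cycle of off-diagonal entries, used below, returns Choi's witness \cite{Choi}. The use of a low-rank matrix with a prescribed pattern is borrowed from Haemers' bound in graph theory \cite{Haemers}.

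For a single cycle of any length $m\ge2$ there is a direct multipartite version. Let $\ket\Phi=\ket{\phi_1}\otimes\dots\otimes\ket{\phi_m}$, where each $\ket{\phi_k}$ is a fully product vector of the $n$ parties. For each cut let ${\cal P}_S$ apply any chosen permutation to the $m$ copies of the parties in $S$. Then every biseparable state obeys
\begin{multline}
\sum_{k\ne l}|\bra{\phi_k}\varrho\ket{\phi_l}|-(m-2)\sum_k\bra{\phi_k}\varrho\ket{\phi_k}\\
\le m\sum_S\sqrt[m]{\bra\Phi{\cal P}_S^\dagger\varrho^{\otimes m}{\cal P}_S\ket\Phi}\,.
\tag{II}\label{II}
\end{multline}
For $m=2$ and swaps ${\cal P}_S$, this is ineq.~(II) of Ref.~\cite{HMGH}.

To prove it we use Kober's inequality \cite{Kober}: for $u_1,\dots,u_m\ge0$,
\[
\sum_ku_k^2-m\prod_ku_k^{2/m}\le\sum_{k<l}(u_k-u_l)^2 .
\]
Let $\varrho=\proj\varphi$ factorize across $S$, and set $u_k=|\langle\phi_k\ket\varphi|$. By Kober's inequality the left side of \eqref{II} is at most $m\prod_ku_k^{2/m}$. This equals the term $S$ on the right, because ${\cal P}_S$ leaves $\ket\varphi^{\otimes m}$ invariant. The other terms are nonnegative. Finally, the left side is convex in $\varrho$, and each term on the right is a geometric mean of $m$ diagonal elements and hence concave. So \eqref{II} extends to mixtures. Related bipartite uses of H\"older's inequality appear in Ref.~\cite{Woelk}.

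Ineq.~\eqref{II} has one term for each cut. If many cuts rely on the same matrix elements, these need to be counted only once. Fix $\ket\psi$ and an array of rank $r$ for $S$ with $\sum_a\ket{\chi_{aa}}=\ket\psi$. Define
\begin{equation}
Z_S=\frac r2\sum_{a,b}\epsilon_{ab}\proj{\chi_{ab}},\qquad Y_S=\frac{Z_S-z_S\Psi}{1-z_S}.
\label{YS}
\end{equation}
Here $\epsilon_{ab}=1$ if $\ket{\chi_{ba}}=0$ and $\epsilon_{ab}=2$ otherwise, and $z_S=\bra\psi Z_S\ket\psi$ is assumed to be below one. Apply the triangle inequality on the left of \eqref{I}, and $2\sqrt{N_{ab}N_{ba}}\le N_{ab}+N_{ba}$ on the right whenever both vectors are nonzero. For $\varrho$ separable across $S$ this gives $\tr\Psi\varrho\le\tr Z_S\varrho$, or equivalently $\tr\Psi\varrho\le\tr Y_S\varrho$.

Now suppose that, for every cut $S$, one operator $Y$ dominates some convex combination of operators $Y_S$ of that cut. Then all biseparable states obey
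\begin{equation}
\bra\psi\varrho\ket\psi\le\tr Y\varrho .
\tag{III}\label{III}
\end{equation}
If also $Y\ket\psi=0$, inserting Eq.~\eqref{noisy} yields
\begin{equation}
\Tb\le\tr Y-1 .
\label{trace}
\end{equation}
Combining cuts by domination is the method of Refs.~\cite{HS,Lancien}. What we add are arrays and states for which the common $Y$ is much smaller than partial transposition allows.

Two standard facts will be used repeatedly. Suppose that $\ket\psi=R^{-1/2}\sum_{a=1}^R\ket{\alpha_a\beta_a}$ is a Schmidt decomposition across $S$, with $R\ge2$. First, the \emph{Schmidt array} $\ket{\chi_{ab}}=R^{-1/2}\ket{\alpha_a\beta_b}$ has rank one. With $\Pi_S=\sum_{a,b}\proj{\alpha_a\beta_b}$ it gives
\begin{equation}
Y_S=\frac{\Pi_S-\Psi}{R-1},\qquad\tr Y_S=R+1 .
\label{schmidt}
\end{equation}
For this $Y_S$, the bound $\tr\Psi\varrho\le\tr Y_S\varrho$ holds for all states that are PPT across $S$, since $\Pi_S/R-\Psi$ has a positive partial transpose. Second, for $D_{ab}\ge0$ the operator
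\begin{equation}
\sigma_S=R\Psi+\sum_{a\ne b}D_{ab}\proj{\alpha_a\beta_b}
\label{sigma}
\end{equation}
is PPT exactly if $D_{ab}D_{ba}\ge1$ for all $a\ne b$. It is separable if all $D_{ab}=1$, being the phase average of the projector onto $\sum_{a,b}e^{i(\theta_a-\theta_b)}\ket{\alpha_a\beta_b}$.

None of the criteria requires tomography. Ineq.~\eqref{II} involves an $m\times m$ block of $\varrho$ and $m$ populations per cut, and \eqref{III} is a single observable. We now test them on three families.

\emph{Example 1.} Take the qudit GHZ state with classical noise,
\[
\varrho\propto\sum_{k,l}\ket{k}^{\otimes n}\bra{l}^{\otimes n}+\sum_S\sum_{j=1}^{d-1}\lambda^S_j\sum_k\proj{w^S_{k,j}},
\]
where $\lambda_j^S\ge0$ and the string $w^S_{k,j}$ equals $k$ on $S$ and $k+j \bmod d$ on $\bar S$. This state is biseparable if and only if
\[
\sum_S\min_j\lambda_j^S\ge1 .
\]
Necessity is \eqref{II} with $m=d$, $\ket{\phi_k}=\ket k^{\otimes n}$ and the minimizing shift for each cut. For sufficiency, mix the separable operators \eqref{sigma} with weights at most $\min_j\lambda^S_j$. The remainder is diagonal.

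If $\lambda_j^S\lambda_{d-j}^S\ge1$ for all $j$ and $S$, the state is PPT across every cut, so for $d\ge3$ the criterion detects states that no bilinear one does. The bipartite case was solved in Ref.~\cite{axi}, and related multipartite states were detected with the Choi map in Refs.~\cite{HS,Clivaz}.

\emph{Example 2.} Let $n=d=5$ and
\[
\ket\psi=\frac1{\sqrt{120}}\sum_{\pi}\operatorname{sgn}(\pi)\ket{\pi(1)\dots\pi(5)} .
\]
Ref.~\cite{MUB} noted that the white-noise threshold of such antisymmetric states was unknown. The fidelity witness requires $p\gtrsim0.2$, and the semidefinite relaxation of Ref.~\cite{Cobucci} uses the reduction map, so it cannot go below $\Tp$. Ref.~\cite{Rico} treats witnesses made of Young projectors for three and four parties, and for cuts that split off one party.

Let $P_0=\Psi$, $P_1$ and $P_2$ be the Young projectors of the shapes $(1^5)$, $(2,1^3)$ and $(2,2,1)$. Their ranks are $1$, $96$ and $375$. An antisymmetric $5\times5$ matrix is singular, and we show in the Appendix that this gives \eqref{III} with
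\begin{equation}
Y=\tfrac14P_1+\tfrac1{10}P_2 .
\label{Yfive}
\end{equation}
This witness is optimal for the noisy state, and PPT mixtures are not:
\begin{equation}
\Tb=\frac{121}2,\qquad\Tp=\frac{194}3 .
\label{five}
\end{equation}
Thus the state is genuinely multipartite entangled exactly for $p>121/6371\approx0.0190$. It is a PPT mixture exactly for $p\le194/9569\approx0.0203$.

\emph{Example 3.} Let $n=2h$ with $h\ge3$, and let $\F$ be the field with $q$ elements, where $q$ is the smallest power of $3$ with $q\ge2^h$. Choose distinct $\tau_0,\dots,\tau_n\in\F$ and set $t_i=(1,\tau_i,\dots,\tau_i^h)^\top$. Any $h+1$ of these vectors form a basis of $\F^{h+1}$.

Let $G$ be the set of pairs $g=(v,\Omega)$, with $v\in\F^{h+1}$ and $\Omega$ an antisymmetric $(h+1)\times(h+1)$ matrix over $\F$. Party $i\in\{1,\dots,n\}$ receives the symbol
\begin{equation}
g_i=\big(v\cdot t_i,\ (vv^\top+\Omega)t_i\big)\in\F^{h+2},
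\label{symbol}
\end{equation}
so $d=q^{h+2}$. We write $\ket g=\ket{g_1\dots g_n}$ and call $v\cdot t_0$ the \emph{level} of $g$. Let $\cal C$ and $\cal D$ be the sets of elements of level $0$ and $1$. Each has $M=q^{h(h+3)/2}$ elements. Our state is
\[
\ket\psi=\frac1{\sqrt M}\sum_{g\in\cal C}\ket g .
\]
With $K=\frac12\binom nh$ the number of balanced cuts, we prove that
\begin{equation}
M\le\Tb<\frac72M,\qquad \Tp\ge\frac{K}{2^h}\,M\ge\frac{2^{n/2}}{\sqrt{8n}}\,M .
\label{gap}
\end{equation}
The upper bound on $\Tb$ comes from \eqref{III}, which is therefore optimal up to a factor $7/2$. It beats PPT mixtures from $n=10$ on. Since $d^n>100KM/2^h$, the corresponding visibilities differ by a factor of at least $2^{n/2}/(10\sqrt n)$.

The construction makes $\cal C$ and $\cal D$ indistinguishable to any half of the parties, as in the coset construction of combinatorial trades \cite{trades}. A separable component has to draw on the noise in $\cal C\cup D$, whichever balanced cut it belongs to. A PPT component can draw on noise that no other cut uses.

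To conclude, multilinear identities extend the criteria of Ref.~\cite{HMGH} to a regime that partial transposition does not reach, even for pure states in white noise. The effect is present for five five-level systems, and it can grow exponentially with $n$. The states of Example 3 have $O(n^2)$ qutrits per party and very small critical visibilities, so they establish the size of the gap and are not an experimental proposal. We do not know whether the exponent $n/2$ is the largest possible, or whether the gap is unbounded for qubits.

\noindent\emph{Appendix}: We prove ineq.~\eqref{I} and Eqs.~\eqref{five} and \eqref{gap}.

\emph{Ineq.~\eqref{I}.} The left side is convex in $\varrho$ and the right side is concave, so let $\varrho=\proj\varphi$ factorize across $S$. Multiply the rows of $X$ by phases so that its diagonal is nonnegative. This changes neither the rank nor the moduli of the entries, and the left side of \eqref{I} becomes $(\tr X)^2$. At most $r$ eigenvalues $\mu_i$ of $X$ are nonzero. Hence
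\begin{align*}
(\tr X)^2&\le r\sum_i(\operatorname{Re}\mu_i)^2=\frac r2\Big(\sum_i|\mu_i|^2+\operatorname{Re}\tr X^2\Big)\\
&\le\frac r2\sum_{a,b}\big(|X_{ab}|^2+|X_{ab}||X_{ba}|\big),
\end{align*}
where the last step uses Schur's inequality $\sum_i|\mu_i|^2\le\sum_{a,b}|X_{ab}|^2$.

\emph{Eq.~\eqref{five}: upper bounds.} For a cut with $k=1$ or $2$ parties on one side, let ${\cal A}=\wedge^k\mathbb C^5\otimes\wedge^{5-k}\mathbb C^5$. The projection onto $\cal A$ preserves product vectors and commutes with each $P_j$. Let $\hat P_j\le P_j$ be the restriction of $P_j$ to $\cal A$.

The Hodge star on the second factor identifies $\cal A$, unitarily and $SU(5)$-equivariantly, with the space of operators on $\wedge^k\mathbb C^5$. Product vectors become operators $\ket\alpha\bra\beta$, and $\ket\psi$ becomes the normalized identity. By Pieri's rule, $\hat P_0,\dots,\hat P_k$ project onto irreducible subspaces that add up to $\cal A$, with $\hat P_0,\hat P_1,\hat P_2$ of rank $1,24,75$.

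The Schmidt rank is $\binom5k$, so Eq.~\eqref{schmidt} gives $Y_S=\frac14\hat P_1$ for $k=1$ and $Y_S=\frac19(\hat P_1+\hat P_2)$ for $k=2$. Both are valid for PPT states and are dominated by $\frac14P_1+\frac19P_2$. Therefore $\Tp\le24+\frac{125}3-1=\frac{194}3$.

For $k=2$ there is a second array. Regard $\wedge^2\mathbb C^5$ as a subspace of $\mathbb C^5\otimes\mathbb C^5$, and let $\Theta$ be the partial trace over the second factor. It maps operators on $\wedge^2\mathbb C^5$ equivariantly to $5\times5$ matrices. Its adjoint compresses $H\otimes\id$ to $\wedge^2\mathbb C^5$, whence $\Theta\Theta^\dagger(H)=(3H+\id\tr H)/4$. It follows that
\begin{equation}
\Theta^\dagger\Theta=2\hat P_0+\tfrac34\hat P_1 .
\label{theta}
\end{equation}
Viewing $\alpha$ and $\beta$ as antisymmetric matrices, we have $\Theta(\ket\alpha\bra\beta)=\alpha\beta^\dagger$. This has rank at most $4$, because $\det\alpha=0$. (The even rank of antisymmetric matrices was used for Schmidt numbers in Ref.~\cite{PV}.)

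So the entries of $X=\Theta/\sqrt{10}$ define an array of rank $4$ with $\tr X=\langle\psi\ket\varphi$. Eqs.~\eqref{YS} and \eqref{theta} give $Z_S=\frac45\hat P_0+\frac3{10}\hat P_1$ and $Y_S=\frac32\hat P_1$. Since
\[
\tfrac9{10}\cdot\tfrac19(\hat P_1+\hat P_2)+\tfrac1{10}\cdot\tfrac32\hat P_1=\tfrac14\hat P_1+\tfrac1{10}\hat P_2,
\]
the operator \eqref{Yfive} is admissible for all cuts. Eq.~\eqref{trace} gives $\Tb\le24+\frac{75}2-1=\frac{121}2$.

\emph{Eq.~\eqref{five}: decompositions.} Averaging over $U^{\otimes5}$ and over permutations of the parties preserves biseparability and PPT mixtures. By Schur--Weyl duality it turns an operator on $\cal A$ with weights $w_j$ on the $P_j$ into $\sum_jw_jP_j/\tr P_j$.

Every Young projector other than $P_0$ is biseparable. Indeed, it is proportional to the average of the projector onto a highest-weight vector, which is a tensor product with one antisymmetric factor per column. It therefore suffices to realize the weights $(w_0,w_1,w_2)=(T+1,96,375)$.

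For $k=1$, the product vector $\ket\alpha\bra\alpha$ has weights proportional to $(1,4,0)$. For $k=2$, take $\alpha$ with $\alpha\alpha^\dagger=\frac14\operatorname{diag}(1,1,1,1,0)$. Then $\ket\alpha\bra\alpha$ has $w_0=\frac1{10}$, and Eq.~\eqref{theta} gives $w_1=\frac1{15}$. Its weights are thus proportional to $(1,\frac23,\frac{25}3)$. The identity
\[
\tfrac{33}2\,(1,4,0)+45\,(1,\tfrac23,\tfrac{25}3)=(\tfrac{123}2,96,375)
\]
proves $\Tb=\frac{121}2$.

Next consider, for $k=2$, the positive operator
\[
25\hat P_0+3\hat P_2=3\hat\id-4\Theta^\dagger\Theta+30\hat P_0 ,
\]
where $\hat\id$ is the identity on $\cal A$. Its weights are proportional to $(1,0,9)$. Partial transposition turns it into an operator on $\wedge^2\mathbb C^5\otimes\wedge^2\mathbb C^5$, whose four tensor factors we number $1,\dots,4$ (compare Ref.~\cite{CSW}).

On $\ket\alpha\bra\beta$, the expectation values of $10\hat P_0$ and $\Theta^\dagger\Theta$ are $|\langle\beta\ket\alpha|^2$ and $\tr(\alpha^\dagger\alpha\beta^\dagger\beta)$. Their partial transposes are therefore the swap $F=(13)(24)$ and $E=\frac14[(13)+(14)+(23)+(24)]$. The space splits into the shapes $(2,2)$, $(2,1,1)$ and $(1^4)$, on which $F=1,-1,1$. The sum of all six transpositions equals $4E-2$ here, and takes the content sums $0,-2,-6$ as its values. So $E=\frac12,0,-1$. The partial transpose $3-4E+3F$ has eigenvalues $4,0,10$, and the operator is PPT. The identity
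\[
24\,(1,4,0)+\tfrac{125}3\,(1,0,9)=(\tfrac{197}3,96,375)
\]
proves $\Tp=\frac{194}3$.

\emph{Eq.~\eqref{gap}: structure of the state.} We make $G$ a group by
\[
(v,\Omega)(a,A)=(v+a,\ \Omega+A+va^\top-av^\top).
\]
The inverse of $(a,A)$ is $(-a,-A)$, every cube is the identity, and the level is additive. Right multiplication by $u=(a,A)$ changes $vv^\top+\Omega$ by
\begin{equation}
2va^\top+aa^\top+A .
\label{change}
\end{equation}
Hence $g$ and $gu$ have the same symbols on a set $U$ of parties exactly if $u$ lies in the subgroup
\[
G_U=\{(a,A):\ a\cdot t_i=0,\ At_i=0\text{ for all }i\in U\}.
\]
This subgroup is trivial for $|U|\ge h+1$. In particular the vectors $\ket g$ are orthonormal. For $|U|=h+1-j$ with $j\ge1$ it has $q^{j(j+1)/2}$ elements, spread evenly over the $q$ levels.

For an unbalanced cut with $|U|<h$, the side $\bar U$ determines $g$, and the side $U$ determines a coset of $G_U\cap\cal C$. So $\ket\psi$ has equal Schmidt coefficients, and its Schmidt rank satisfies $2\le R\le M/q^2$.

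For a balanced cut, $G_S=\{(s\nu,0):s\in\F\}$, where $\nu$ is the vector with $\nu\cdot t_i=0$ for $i\in S$ and $\nu\cdot t_0=1$. Note that $\nu\cdot t_j\ne0$ for $j\in\bar S$. Define $\bar\nu$ in the same way for $\bar S$. Either side determines an element of $\cal C$, so the Schmidt rank is $M$.

For $x,y\in\cal C$ let $[x,y]_S$ be the \emph{crossed string}, which agrees with $x$ on $S$ and with $y$ on $\bar S$. For fixed $S$ these strings are distinct. They are the Schmidt product vectors in Eq.~\eqref{sigma}, and taking all $D_{xy}=1$ there shows that $\Tb\ge M$.

The string $[x,y]_S$ is that of an element $g\in G$ exactly if $g\in xG_S\cap yG_{\bar S}$. Comparing levels, this means that for some $s\in\F$ we have $g=x(s\nu,0)$ and $y=xu_s$, where
\begin{equation}
u_s=(s\nu,0)(-s\bar\nu,0)=\big(s(\nu-\bar\nu),\ s^2(\bar\nu\nu^\top-\nu\bar\nu^\top)\big).
\label{us}
\end{equation}

\emph{Eq.~\eqref{gap}: the witness.} Fix a balanced cut. Since $\nu\ne\bar\nu$, the element $u_1\in\cal C$ has order three, and $\cal C$ splits into $M/3$ triples $\{x,xu_1,xu_1^2\}$. Define an array indexed by $\cal C$ through
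\[
\ket{\chi_{xx}}=\frac{\ket x}{\sqrt M},\qquad\ket{\chi_{x,xu_1}}=-\frac{\ket{[x,xu_1]_S}}{\sqrt M},
\]
with all other entries zero. On a product vector, $\langle[x,y]_S\ket\varphi$ has the form $\alpha_x\beta_y$. Each triple then gives a $3\times3$ block of $X$ whose determinant is proportional to $\prod\alpha_x\beta_x-\prod\alpha_x\beta_{xu_1}=0$. The array therefore has rank $2M/3$.

The strings $[x,xu_1]_S$ are those of $x(\nu,0)$, and they run once through $\cal D$. Let $P_{\cal C}$ and $P_{\cal D}$ project onto the spans of the strings of $\cal C$ and $\cal D$. Eq.~\eqref{YS} gives $Z_S=\frac23P_{\cal C}+\frac13P_{\cal D}$ and
\[
Y_S=2(P_{\cal C}-\Psi)+P_{\cal D} ,
\]
which is the same operator for all $K$ balanced cuts.

Let $Y$ be this operator plus the operators \eqref{schmidt} of all unbalanced cuts. Every summand is positive semidefinite and annihilates $\ket\psi$. Using $2^n\le q^2$ and $M/q^2\ge2^{n-1}$, we find
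\[
\tr Y\le3M-2+(2^{n-1}-1)\Big(\frac M{q^2}+1\Big)<\frac72M .
\]
By Eq.~\eqref{trace}, $\Tb<\frac72M$.

\emph{Eq.~\eqref{gap}: the PPT mixture.} We first count for how many balanced cuts a given string can be crossed. For a string $w$ with symbols $(b_i,\xi_i)$, define
\[
\Delta_{ij}=t_j\cdot\xi_i+t_i\cdot\xi_j-2b_ib_j ,
\]
and join two parties by an edge if $\Delta_{ij}\ne0$. By Eq.~\eqref{symbol}, strings of elements of $G$ have $\Delta=0$. So if $w$ is crossed for $S$, then $\Delta_{ii}=0$ and every edge joins $S$ to $\bar S$. For $w=[x,x(a,A)]_S$, Eq.~\eqref{change} gives
\begin{equation}
\Delta_{ij}=(a\cdot t_i)(a\cdot t_j)+t_i\cdot At_j\qquad(i\in S,\ j\in\bar S).
\label{defect}
\end{equation}

(a) \emph{A reversed string $[xu_s,x]_S$ with $s\ne0$ is not the string of an element of $G$, and it is crossed for no other cut.} Indeed, inserting $(a,A)=u_s^{-1}$ from Eq.~\eqref{us} into Eq.~\eqref{defect} gives
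\[
\Delta_{ij}=-2s^2(\bar\nu\cdot t_i)(\nu\cdot t_j)\ne0
\]
for all $i\in S$ and $j\in\bar S$. The graph is complete bipartite and determines the cut.

(b) \emph{A crossed string $w$ that is not the string of an element of $G$ is crossed for at most $2^h$ cuts.} To see this, let $I$ be a set of $h+1$ parties with no edges among them. Define $v$ and a matrix $B$ by $v\cdot t_i=b_i$ and $Bt_i=\xi_i$ for $i\in I$. Since $\Delta$ vanishes on $I$, we have $B+B^\top=2vv^\top$. So $g=(v,B-vv^\top)$ lies in $G$ and agrees with $w$ on $I$.

It also agrees with $w$ at every party $j$ that has no edge to $I$. For if $\delta=b_j-v\cdot t_j$, then $\Delta_{ij}=0$ for all $i\in I$ gives $\xi_j=Bt_j+2\delta v$, and $\Delta_{jj}=0$ then gives $\delta^2=0$.

It follows that the graph of $w$ has an edge $ij$, since otherwise $w$ would be the string of $g$. If the graph had $h+2$ or more components, we could choose $I$ from $h+1$ different components that do not contain this edge. Then $g$ would agree with $w$ at both $i$ and $j$, contradicting $\Delta_{ij}\ne0$. So there are at most $h+1$ components, and hence at most $2^h$ proper two-colourings up to exchange of the colours. Each cut for which $w$ is crossed is such a colouring, which proves (b).

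Now, for each balanced cut, take $\sigma_S$ from Eq.~\eqref{sigma} with
\[
D_{x,xu_s}=\frac{2^h}K,\qquad D_{xu_s,x}=\frac K{2^h}\qquad(s\ne0),
\]
and $D_{xy}=1$ for all other pairs. By (a) these assignments do not conflict, and $\sigma_S$ is PPT across $S$.

The sum $\sum_S\sigma_S$ equals $KM\Psi$ plus a diagonal operator, and every entry of that operator is at most $2^h$. A string of an element of $G$ occurs at most $K$ times, each with weight $2^h/K$. A reversed string occurs once, by (a), with weight $K/2^h\le2^h$. Any other string occurs at most $2^h$ times, by (b), each with weight one. Consequently
\[
\frac{KM}{2^h}\Psi+\id-2^{-h}\sum_S\sigma_S
\]
is diagonal and positive semidefinite, hence separable. This proves $\Tp\ge KM/2^h$, and $\binom nh\ge2^n/\sqrt{2n}$ completes Eq.~\eqref{gap}.

\begin{thebibliography}{99}
\bibitem{review} O. G\"uhne and G. T\'oth, Phys. Rep. {\bf 474}, 1 (2009).
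\bibitem{GS} O. G\"uhne and M. Seevinck, New J. Phys. {\bf 12}, 053002 (2010).
\bibitem{HMGH} M. Huber, F. Mintert, A. Gabriel, and B. C. Hiesmayr, Phys. Rev. Lett. {\bf 104}, 210501 (2010).
\bibitem{JMG} B. Jungnitsch, T. Moroder, and O. G\"uhne, Phys. Rev. Lett. {\bf 106}, 190502 (2011).
\bibitem{HS} M. Huber and R. Sengupta, Phys. Rev. Lett. {\bf 113}, 100501 (2014).
\bibitem{Clivaz} F. Clivaz, M. Huber, L. Lami, and G. Murta, J. Math. Phys. {\bf 58}, 082201 (2017).
\bibitem{Lancien} C. Lancien, O. G\"uhne, R. Sengupta, and M. Huber, J. Phys. A {\bf 48}, 505302 (2015).
\bibitem{VT} G. Vidal and R. Tarrach, Phys. Rev. A {\bf 59}, 141 (1999).
\bibitem{GJMW} O. G\"uhne, B. Jungnitsch, T. Moroder, and Y. S. Weinstein, Phys. Rev. A {\bf 84}, 052319 (2011).
\bibitem{Choi} M.-D. Choi and T.-Y. Lam, Math. Ann. {\bf 231}, 1 (1977).
\bibitem{Haemers} W. Haemers, IEEE Trans. Inf. Theory {\bf 25}, 231 (1979).
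\bibitem{Kober} H. Kober, Proc. Am. Math. Soc. {\bf 9}, 452 (1958).
\bibitem{Woelk} S. W\"olk, M. Huber, and O. G\"uhne, Phys. Rev. A {\bf 90}, 022315 (2014).
\bibitem{axi} M. Seelbach Benkner, J. Siewert, O. G\"uhne, and G. Sent\'is, Phys. Rev. A {\bf 106}, 022415 (2022).
\bibitem{MUB} C. Spengler, M. Huber, S. Brierley, T. Adaktylos, and B. C. Hiesmayr, Phys. Rev. A {\bf 86}, 022311 (2012).
\bibitem{Cobucci} G. Cobucci, A. Tavakoli, A. Bernal, and S. Khandelwal, arXiv:2610.06183.
\bibitem{Rico} A. Rico, D. Grinko, R. Krebs, and L. H. Zaw, arXiv:2511.13822.
\bibitem{trades} N. J. Cavenagh, A. Dr\'apal, and C. H\"am\"al\"ainen, Discrete Math. {\bf 308}, 6189 (2008).
\bibitem{PV} K. F. P\'al and T. V\'ertesi, Phys. Rev. A {\bf 100}, 012310 (2019).
\bibitem{CSW} M. Christandl, N. Schuch, and A. Winter, Commun. Math. Phys. {\bf 311}, 397 (2012).
\end{thebibliography}

\end{document}
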